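\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\V}{\overline V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Par}{\operatorname{par}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\bd}{\operatorname{bd}}

\begin{document}

\title{Random Tessellations with a Prescribed Typical Cell:\\ Poisson Cells without Long-Range Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
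We ask which distributions of convex polytopes occur as the cell distribution of a stationary random tessellation of $\R^d$. In a weighted uniform neighbourhood of the isotropic Poisson cell law, shared by Poisson hyperplane and STIT tessellations, the answer is complete: a normalized cell intensity occurs if and only if its mean Hadwiger invariants vanish. Far from the Poisson law the problem is reduced to a packing problem, up to an arbitrarily small volume fraction of Poisson cells. All tessellations constructed are exponentially mixing. In particular, in every dimension there is a stationary and isotropic tessellation with exactly the typical cell of a STIT tessellation whose intrinsic volumes have variances of volume order and a non-degenerate Gaussian limit. The non-Gaussian behaviour of STIT tessellations for $d\geq3$ is therefore not forced by their cells.
\end{abstract}

\section{Introduction}\label{secIntro}

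The typical cell is the most frequently studied characteristic of a stationary random tessellation, see \cite[Chap.~10]{SW}. Usually one fixes a model and computes its typical cell. The iteration stable (STIT) tessellations of Nagel and Weiss \cite{NW} show that very different models can give the same answer. They arise when cells are divided again and again by independent random hyperplanes, each cut stopping at the boundary of the cell it divides. Yet their typical cell is that of a Poisson hyperplane tessellation, in which no cut ever stops. This coincidence has prompted comparisons of the two arrangements \cite{RT} and the question how much of a tessellation can be inferred from single cells \cite{KL}. Behind it lie two inverse problems. Which laws are the typical cell of some tessellation? And what does such a law force at large scales?

The second question is sharpened by the work of Schreiber and Th\"ale \cite{ST0,ST}. For a STIT tessellation in dimension $d\geq3$, observed in a window dilated by a factor $R$, they showed that all cumulative intrinsic volumes have variances of order $R^{2d-2}$. After normalization these converge jointly to multiples of one non-Gaussian random variable. For Poisson hyperplanes the surface area has a variance of the still larger order $R^{2d-1}$, see \cite{HSS}. In the plane, further models with Poisson cells are provided by the T-tessellations of Arak, Clifford and Surgailis \cite{ACS}, studied in \cite{MM,Th}. They are traced out by particles moving on a line, which is a planar device. For $d\geq3$ the examples known to us come from nesting and superposing STIT and hyperplane tessellations, and inherit their long flat interfaces. On the first question we know of no general existence theorem. The analogous question for pair correlations of point processes is treated in \cite{KLS}.

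The aim of this paper is to prove such existence theorems in all dimensions $d\geq2$. Let $\M_t$ be the cell intensity measure of the isotropic STIT tessellation with surface density $t$, and let $N$ denote the number of facets. Our results are as follows.
\begin{itemize}
\item If $|g|\leq\eps N^{-p}$, with $\eps$ and $p$ depending only on $d$, then $(1+g)\M_t$ belongs to a stationary tessellation \emph{if and only if} its volume fraction is one and its mean Hadwiger invariants vanish. For isotropic $g$ the last condition is automatic (Theorem~\ref{thmLocal}).
\item Let $\kappa$ be the intensity of a stationary packing, dominated by Poisson cell measures, and let $0<\delta<1$. Then $(1-\delta)\kappa$ can be completed to a tessellation by cells with exactly a Poisson law \emph{if and only if} its mean Hadwiger invariants vanish (Theorem~\ref{thmGlobal}). A version without the domination hypothesis holds for all isotropic packings (Corollary~\ref{corIso}).
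\item All these tessellations can be chosen exponentially mixing. In particular, $\M_t$ belongs to an isotropic tessellation whose intrinsic volumes have variances of order $R^d$ and a Gaussian limit of full rank (Theorem~\ref{thmCLT}).
\end{itemize}

The idea is that Poisson cells can absorb errors exactly, because a generic cut can be subtracted from a cell division process by performing it slightly less often. This is in the spirit of the absorbing method in combinatorics \cite{RRS}. To identify the errors that can be absorbed, we prove an analogue for measures of the theorem of Jessen and Thorup \cite{JT} and Sah \cite{Sah} that Hadwiger's invariants classify polytopes up to translational scissors congruence. These invariants also characterize multiple lattice tilings \cite{LeL}. We cannot use the classical theorem, since we must keep all densities bounded and can undo only generic cuts. We do borrow the sign monomials of Varchenko and Gelfand \cite{VG}, the boundary relations of the Steinberg module \cite{LS}, and an inclusion--exclusion formula in the style of Naiman and Wynn \cite{NaW}.

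Section~\ref{secCells} introduces cell measures, dissections and Hadwiger's invariants. Section~\ref{secScissors} contains the scissors congruence theorem. The existence theorems are proved in Section~\ref{secExist}, and the central limit theorem in Section~\ref{secCLT}.

\section{Cell Measures and Dissections}\label{secCells}

In this section we fix notation and recall the Poisson cell law. We then introduce an order on cell measures, describe the conditions that every tessellation satisfies, and construct an auxiliary tessellation.

\subsection{Poisson Cells and Basic Properties}\label{subBasic}

Polytopes are convex and have interior points. We write $N(c)$ for the number of facets of $c$, $z(c)$ for its centroid and $V_j(c)$ for its intrinsic volumes. The Dirac measure at $c$ is denoted by $[c]$, with $[c]=0$ if $c$ has no interior. A \emph{packing} is a locally finite family of polytopes with disjoint interiors, and a \emph{tessellation} is a packing that covers $\R^d$. It need not be face-to-face. The letters $C$ and $b$ denote positive constants that may change from line to line.

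A \emph{cell measure} is a translation-invariant measure $\mu$ on polytopes that is finite on $\{z\in[0,1)^d\}$. For translation-invariant $f$ put
$$\langle f,\mu\rangle:=\int f(c)\one\{z(c)\in[0,1)^d\}\,\mu(dc),\qquad \V(\mu):=\langle V_d,\mu\rangle .$$
The cell measure of a stationary packing $Y$ is $\E\sum_{c\in Y}[c]$. For a tessellation it has volume fraction $\V=1$, and it carries the same information as the law of the typical cell. Except in Corollary~\ref{corIso}, the function $N+\diam$ has finite moments of all orders under every positive or signed cell measure that we use.

Let $\Lambda$ be the motion-invariant measure on hyperplanes with unit surface density. Let $\lambda(c)$ be the measure of the hyperplanes meeting $c$, which is comparable to $\diam c$. Define
$$\LL:=\sum_{n>d}\frac1{n!}\int\sum_c[c]\,\Lambda^n(d(H_1,\ldots,H_n)),$$
where $c$ runs through the polytopes whose facet hyperplanes are exactly $H_1,\ldots,H_n$. By the Mecke formula, the Poisson hyperplane tessellation with intensity measure $t\Lambda$ has cell measure
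\begin{equation}\label{Mt}
\M_t=t^Ne^{-t\lambda}\,\LL .
\end{equation}
This is also the cell measure of the STIT tessellation at time $t$, see \cite{NW} and \cite[Prop.~1]{ST}. We use the standard facts that under $\M_t$ the diameter has an exponential tail and $N$ has all moments, see \cite{HS}.

A \emph{cut} is a pair $(c,H)$ in which the hyperplane $H$ meets the interior of $c$. A translation-invariant signed measure on polytopes, or on cuts, is \emph{tame} if for some $K$ it is concentrated on $\{N\leq K,\ \diam\leq K\}$ and has a bounded density with respect to $\LL$, or $\LL\otimes\Lambda$, respectively. We shall use the following observation repeatedly.
\begin{itemize}
\item[(T)] Suppose that boundedly many hyperplanes have a bounded joint intensity with respect to a power of $\Lambda$ and meet a common ball of bounded radius. Then the polytopes and cuts formed from them within that ball have tame intensity.
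\end{itemize}
Indeed, fix the hyperplanes that occur in the polytope or cut and integrate out the others. These range over a set of bounded $\Lambda$-measure.

A stationary packing $Y$ has \emph{short range} if the number of its cells meeting the unit ball has all moments, and if $Y$ is a translation-equivariant function of a marked stationary Poisson process $\Phi$ (with $\sigma$-finite mark measure) with the following property. For every $r$, the set of cells meeting the unit ball agrees with a function of $\Phi\cap B(0,r)$ outside an event of probability at most $Ce^{-br}$.

Short range implies exponential mixing. Cover two sets $A,A'$ by unit balls and use the independence of $\Phi$ on disjoint sets. This bounds the $\beta$-mixing coefficient between the cells meeting $A$ and those meeting $A'$ by $C\Vol_d(A+B(0,1))e^{-b\dist(A,A')}$.

The approximation property is preserved by local operations whose range has an exponential tail. It is also preserved when the cells receive independent random labels. For this, mark a further Poisson process with i.i.d.\ sequences. Each cell reads its label from the point nearest to its centroid, and cells using the same point are served in the lexicographic order of their centroids.

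\subsection{Dissections}\label{subDiss}

A \emph{dissection} $D$ consists of a polytope $c$, the parent, and finitely many polytopes $c_i$ that tile it. Put
$$\partial D:=\sum_i[c_i]-[c],\qquad |D|:=\diam c+\sum_iN(c_i).$$
A cut is regarded as a dissection with two pieces. Linear identities between polytopes can always be resolved into cuts:
\begin{itemize}
\item[(A)] Suppose that $\sum a_i\one_{P_i}=0$ almost everywhere, and that all facet hyperplanes of the polytopes $P_i$ belong to a finite family $\cal G$. Then $\sum a_i[P_i]$ is a linear combination of boundaries of cuts formed from $\cal G$, each with a coefficient of modulus at most $\sum|a_i|$.
\end{itemize}
To see this, cut every $P_i$ successively by all members of $\cal G$. The final pieces are cells of the arrangement, and they cancel.

A \emph{dissection measure} is a translation-invariant measure $\sigma\geq0$ on dissections under which $|D|$ has finite moments of all orders, per unit volume. Let $\Par\sigma$ be the intensity of the parents and $\partial\sigma:=\int\partial D\,\sigma(dD)$. We write
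$$\mu\succ\nu\qquad\text{if}\qquad \Par\sigma=\mu\ \text{ and }\ \nu=\mu+\partial\sigma\ \text{ for some dissection measure }\sigma .$$
Let $\mu T_r$ be the cell measure obtained by dissecting each cell with Poisson hyperplanes of intensity measure $r\Lambda$. Then $\mu\succ\mu T_r$ and $\M_sT_r=\M_{s+r}$.

\begin{proposition}\label{propOrder}
{\rm(a)} The relation $\succ$ is transitive and is preserved by finite linear combinations with non-negative coefficients.

{\rm(b)} If $\mu\succ\nu$, then $\mu T_r\succ\nu T_r$.

{\rm(c)} If $\mu$ is the cell measure of a short-range tessellation $Y$ and $\mu\succ\nu$, then $\nu$ is the cell measure of a short-range tessellation. It can be chosen isotropic if $Y$ and $\nu$ are.
\end{proposition}
\paragraph{Proof:} For transitivity, dissect each piece of the first dissection according to the conditional law of the second one given its parent. The moments remain finite because
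\begin{equation}\label{mom}
\Big(\sum_{i=1}^n|D_i|\Big)^q\leq\sum_{i=1}^n\big(n^{2q}+|D_i|^{2q}\big),\qquad q\geq1 .
\end{equation}
The statement on linear combinations is clear. For (b), superimpose the Poisson hyperplanes on $D$. If $X$ of them meet the parent, they divide it into at most $(1+X)^d$ parts. On each part, $D$ induces a dissection of size at most $(1+X)|D|$. For (c), dissect the cells of $Y$ independently according to the conditional law of $\sigma$, and use (\ref{mom}) again. In the isotropic case first average $\sigma$ over rotations.\hfill$\Box$\\

We next describe the errors that Poisson cells can absorb. Call a signed cell measure $\eta$ \emph{$t$-admissible with bound $C$} if $\eta=\partial\sigma^+-\partial\sigma^-$ for dissection measures $\sigma^\pm$, where $\sigma^-$ is concentrated on cuts and
$$\Par\sigma^+\leq CN^{-2}\M_t,\qquad \sigma^-\leq CN^{-2}\M_t\otimes\Lambda .$$
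Such measures form a convex cone. Note that no density condition is imposed on the pieces of $\sigma^+$.

\begin{proposition}\label{propAbsorb}
For every $t>0$ there is $b_t>0$ such that $\M_{t/2}\succ\M_t+\eta$ whenever $\eta$ is $t$-admissible with bound $b_t$.
\end{proposition}
\paragraph{Proof:} Put $\mathbb B:=\frac2t\int_{t/2}^t\M_s\,ds$, so that $\M_{t/2}\succ\mathbb B$. Applying $T_{t-s}$ to the component $\M_s$ gives a dissection measure $\sigma_0$ that leads from $\mathbb B$ to $\M_t$. Consider the events that no hyperplane, or exactly one, meets the parent. By (\ref{Mt}), $\sigma_0$ contains trivial dissections and cuts with the respective intensities
$$2\int_{1/2}^1x^N\,dx\cdot\M_t\qquad\text{and}\qquad 2t\int_{1/2}^1(1-x)x^N\,dx\cdot\M_t\otimes\Lambda .$$
Both factors are at least $b_tN^{-2}$ for a suitable $b_t$. Now add $\sigma^+-\sigma^-$ to $\sigma_0$, and change the intensity of trivial dissections by $\Par\sigma^--\Par\sigma^+$. The result is a non-negative measure with parents $\mathbb B$ and pieces $\M_t+\eta$.\hfill$\Box$

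\subsection{Mean Hadwiger Invariants}\label{subHad}

For an orthonormal frame $e=(e_1,\ldots,e_k)$ put
$$\{e\}:=\sum_{\epsilon\in\{\pm1\}^k}\epsilon_1\cdots\epsilon_k\,\delta_{(\epsilon_1e_1,\ldots,\epsilon_ke_k)} .$$
For a polytope $c$ and $0\leq k\leq d$ define a signed measure on pairs (point, frame) by
$$\chi_k(c):=\sum_{c=F_0\supset F_1\supset\ldots\supset F_k}\Vol_{d-k}(\cdot\cap F_k)\otimes\{e\} .$$
Here $F_i$ is a facet of $F_{i-1}$, and $e_i$ is its inner unit normal within $F_{i-1}$. These are local versions of Hadwiger's invariants.

The measure $\chi_k(c)$ can be read off from $\one_c$. One takes the jump of $\one_c$ across a hyperplane, then the jump of the result across a hyperplane of that hyperplane, and so on. Consequently $\chi_k$ extends linearly to locally finite linear combinations of indicator functions of polytopes, modulo null sets. Over an open set it depends only on the restriction of the function to that set.

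We call a signed cell measure $\eta$ \emph{balanced} if $\int\chi_k(c)\,\eta(dc)=0$ for $k=1,\ldots,d$. For $k=d$ this always holds, since the two endpoints of an edge contribute with opposite signs and $\eta$ is translation invariant. For $k=1$ it says that facets with normals $u$ and $-u$ have the same area density.

\begin{proposition}\label{propNec}
Cell measures of stationary tessellations are balanced, and so are all rotation-invariant cell measures. For a dissection measure $\sigma$, the boundary $\partial\sigma$ is balanced and $\V(\partial\sigma)=0$.
\end{proposition}
\paragraph{Proof:} The indicator functions of the cells of a tessellation add up to $1$, and $\chi_k(1)=0$ for $k\geq1$. Those in $\partial D$ add up to $0$. The moment assumptions allow us to integrate these identities. In the rotation-invariant case with $k<d$, the mean measure on frames is invariant under a transitive group and has total mass zero. Hence it vanishes.\hfill$\Box$

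\subsection{An Auxiliary Tessellation}\label{subZ}

We need a substitute for the cubic lattice whose hyperplanes are in general position.

\begin{proposition}\label{propZ}
There is an isotropic short-range tessellation $Z$ with a tame cell measure $\tau$ and the following property. The facet hyperplanes of the cells meeting a given ball of bounded radius belong to a random family of boundedly many hyperplanes, which has bounded joint intensity and meets a concentric ball of bounded radius.
\end{proposition}
\paragraph{Proof:} Take independent Poisson processes $\Phi_1,\Phi_2,\ldots$ of unit intensity. In round $n$, a point $x\in\Phi_n$ is a candidate if no other point of $\Phi_n$ is within distance $1$. It is accepted unless $B(x,1)$ is covered by the balls $B(y,2)$ around points accepted in earlier rounds. Accepted points are more than $1$ apart, and $B(x,1)$ is covered once $x$ has been a candidate. Thus a fixed ball is covered after $n$ rounds with probability at least $1-Ce^{-bn}$, and afterwards no point lying deeper than $1$ inside it is accepted. The first $n$ rounds have dependence range $O(n)$. So the set of accepted points has the required approximation property, and the balls $B(y,2)$ cover $\R^d$.

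Attach to the accepted points $y$ i.i.d.\ uniform priorities and simplices $S_y=y+S_y^0$. Here the $S_y^0$ are independent copies of an isotropic random simplex $S^0$, with $B(0,2)\subset S^0\subset B(0,K_0)$, whose facet hyperplanes have a bounded joint density. Divide $S_y$ by the facet hyperplanes of all $S_{y'}$ with $|y'-y|\leq2K_0$, and keep the parts that are not contained in a simplex of higher priority. These parts form $Z$. Conditioning on the accepted points gives the stated property, and (T) shows that $\tau$ is tame.\hfill$\Box$

\section{Scissors Congruence for Cell Measures}\label{secScissors}

In this section we prove a converse to the last statement of Proposition~\ref{propNec}. Subsection~\ref{subRed} reduces cells with many facets to tame ones. Subsection~\ref{subFlat} treats hyperplanes through a common flat, and Subsection~\ref{subCompl} combines the two.

\subsection{Reduction to Tame Measures}\label{subRed}

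Let $c$ and $Q$ be intersecting polytopes whose facet hyperplanes are in general position. Write $c=\bigcap_iH_i^-$, and let $H_i^+$ be the outer half-spaces. Then, almost everywhere,
\begin{equation}\label{incl}
\one_{c\cap Q}=\sum_J(-1)^{|J|}\,\one_Q\prod_{i\in J}\one_{H_i^+},
\end{equation}
where $J$ runs through the sets for which the face $c\cap\bigcap_{i\in J}H_i$ meets $Q$. By general position $|J|\leq d$, and these faces meet the interior of $Q$.

Formula (\ref{incl}) is clear at interior points of $c$. For $x\in Q\setminus c$ let $I$ index the constraints that $x$ violates. By inclusion--exclusion, the right-hand side at $x$ is one minus the Euler characteristic of $\bigcup_{i\in I}(c\cap H_i\cap Q)$. This set is the part of $c\cap Q$ visible from $x$. Central projection maps it homeomorphically onto a compact convex set, so its Euler characteristic is one, as required.

Cut $Q$ by those $H_i$ that meet it, in uniformly random order, each time continuing only with the part in $H_i^-$. This leaves $c\cap Q$ and a number of outer pieces. We denote by $[Q\setminus c]$ the expected sum of the Dirac measures of the outer pieces.

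\begin{proposition}\label{propRed}
Let $s>0$ and $p\geq0$, and let $\tau'\geq0$ be tame and concentrated on $\{N\leq K,\ \diam\leq K\}$. Let $\zeta\leq(N^{-p}\M_s)\otimes\tau'$ be a translation-invariant measure on intersecting pairs $(c,Q)$. Then each of
$$\int[c\cap Q]\,d\zeta\qquad\text{and}\qquad\int[Q\setminus c]\,d\zeta$$
has the form $\eta+\partial\sigma$. Here $\eta$ is tame, and $\sigma$ is a signed measure on cuts of polytopes of diameter at most $K$ with
$$|\sigma|\leq CN^{2d+K-p}\,\M_s\otimes\Lambda .$$
The bounds do not depend on $\zeta$. In particular, $\pm\partial\sigma$ are $t$-admissible for all $t>s$, and also for $t=s$ if $p\geq2d+K+2$.
\end{proposition}
\paragraph{Proof:} Let $n$ be the number of facet hyperplanes of $c$ that meet $Q$. By (\ref{incl}) and (A), $[c\cap Q]$ is a signed sum of at most $(n+1)^d$ polytopes with at most $K+d$ facets, plus boundaries of cuts with coefficients at most $(n+1)^d+1$ in modulus. Moreover, $[Q\setminus c]$ equals $[Q]-[c\cap Q]$ plus boundaries of cuts with coefficients at most one.

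We bound the resulting density at a cut $(P,H)$. There are at most $(N(P)+2)^K$ ways to decide which of its $N(P)+1$ hyperplanes come from $Q$. The remaining $k\geq N(P)+1-K$ hyperplanes carry facets of $c$. Integrating out the other facets of $Q$ gives a bounded factor.

To integrate out the other facets of $c$, apply the Mecke formula to the $k$ given hyperplanes. Let $B$ be a ball of radius $K$ centred in $P$, and let $X$ be the number of hyperplanes of a Poisson process with intensity measure $s\Lambda$ that meet $B$. Then $n\leq k+X$ and $N(c)\geq k$, and at most $(k+X+1)^d$ cells $c$ meet $B$. We obtain a factor of at most
$$Cs^k\max(k,1)^{-p}\,\E(k+X+1)^{2d}\leq Cs^{N(P)}N(P)^{2d-p}.$$
Since $\lambda(P)$ is bounded, (\ref{Mt}) gives the estimate for $\sigma$. The same computation without $H$ shows that $\eta$ is tame.\hfill$\Box$

\subsection{Hyperplanes through a Common Flat}\label{subFlat}

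For an oriented hyperplane $H$ put $\psi_H:=\one_{H^+}-\one_{H^-}$. A \emph{monomial of degree $k$} is a signed sum
$$[Q;H_1,\ldots,H_k]:=\sum_{\epsilon\in\{\pm1\}^k}\epsilon_1\cdots\epsilon_k\,[Q\cap H_1^{\epsilon_1}\cap\ldots\cap H_k^{\epsilon_k}] .$$
Its indicator function is $\one_Q\psi_{H_1}\cdots\psi_{H_k}$.

Throughout this subsection we fix a polytope $Q$, a flat $F$ of codimension $k\geq1$ meeting its interior, and an orientation of the normal space $E$ of $F$. For a unit vector $u\in E$ let $H_u\supset F$ be the hyperplane with positive normal $u$. For tuples $u=(u_1,\ldots,u_k)$ and $v=(v_0,\ldots,v_k)$ of unit vectors put
$$\langle u\rangle:=\sgn\det(u)\,[Q;H_{u_1},\ldots,H_{u_k}],\qquad \bd(v):=\sum_{i=0}^k(-1)^i\langle v^{(i)}\rangle,$$
where $v^{(i)}$ omits $v_i$. Thus $\langle u\rangle$ is alternating, is unchanged when $u_i$ is replaced by $-u_i$, and vanishes on linearly dependent tuples.

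The $k+1$ hyperplanes of $v$ are not in general position, so we cannot undo arbitrary cuts formed from them. The next proposition shows that this is never necessary.

\begin{proposition}\label{propCircuit}
There is a linear combination $\ell(v)$ of monomials of degree less than $k$ such that each of $\pm(\bd(v)-\ell(v))$ is a linear combination of boundaries of cuts plus a \emph{non-negative} combination of boundaries of dissections. The numbers of terms and pieces and the coefficients are bounded in terms of $d$ and $N(Q)$. Apart from facets of $Q$, each monomial, each cut and each parent involves only hyperplanes $H_{v_i}$ with linearly independent normals.
\end{proposition}
\paragraph{Proof:} If $v$ does not span $E$, then $\bd(v)=0$. Otherwise the only linear dependence is $\sum(-1)^i\det(v^{(i)})v_i=0$. After changing the signs of some $v_i$, its non-zero coefficients all have the same sign. Let $H_1,\ldots,H_n$, $n\geq2$, be the corresponding hyperplanes, and let $\cal G$ be the remaining ones. Then
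$$\bd(v)=\pm\sum_{i=1}^n[Q;{\cal G},(H_j)_{j\neq i}],$$
and a subfamily has independent normals as soon as it omits one $H_i$.

Let $P$ be one of the parts into which $\cal G$ divides $Q$. Put
$$O_i:=P\cap\bigcap_{j\leq i}H_j^-\cap\bigcap_{j>i}H_j^+,\qquad P_i:=O_{i-1}\cup O_i=P\cap\bigcap_{j<i}H_j^-\cap\bigcap_{j>i}H_j^+ .$$
The dependence shows that $O_0$ and $O_n$ have no interior. Hence the $P_i$ with odd $i$ and the $P_i$ with even $i$ tile the same set.

Cut $P$ by all $H_j$ with even $j$. The $P_i$ with odd $i$ lie in different parts, because $H_{i+1}$ separates $P_i$ from all later ones. In the part containing $P_i$, cut further by the $H_j$ with odd $j\neq i$. This gives a dissection $D$ of $P$ that has all odd $P_i$ among its pieces. It is composed of cuts, each of which omits at least one $H_j$. Replacing the odd $P_i$ by the even ones gives another dissection $D'$ of $P$, and
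$$\sum_i(-1)^i[P_i]=\partial D'-\partial D .$$
Exchanging the roles of odd and even represents the negative of this sum in the same way.

Finally, expand $\one_{H^\pm}=(1\pm\psi_H)/2$ and apply (A) for each $i$ separately. Up to boundaries of cuts that omit $H_i$, the measure $2^{n-1}(-1)^{i-1}[P_i]$ equals $[P;(H_j)_{j\neq i}]$ plus monomials of lower degree whose coefficients do not depend on $P$. Multiply by the value of $\prod_{G\in\cal G}\psi_G$ on $P$, and sum over $i$ and $P$.\hfill$\Box$\\

For linearly independent $u$ and a permutation $\pi$, let $U^\pi$ be the complete flag in $E$ with members $U_m^\pi=\operatorname{span}(u_{\pi(1)},\ldots,u_{\pi(m)})$. Put
$$\fl(u):=\sum_\pi\sgn(\pi)\,\delta_{U^\pi},$$
and $\fl(u):=0$ for dependent $u$. We identify a flag with $\sum\sgn\det(e)\,\delta_e$, the sum being over the orthonormal frames that generate it.

Over the interior of $Q$, monomials of degree less than $k$ have $\chi_k=0$. The chains of faces of an orthant correspond to permutations, and their inner normals are given by the Gram--Schmidt procedure. Therefore, over the interior of $Q$,
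\begin{equation}\label{chifl}
\chi_k(\langle u\rangle)=2^k\Vol_{d-k}(\cdot\cap F)\otimes\fl(u).
\end{equation}
Since $\chi_k$ vanishes on boundaries of dissections, Proposition~\ref{propCircuit} now gives
\begin{equation}\label{flbd}
\sum_i(-1)^i\fl(v^{(i)})=0 .
\end{equation}
We need a converse in which the densities are controlled.

\begin{proposition}\label{propSteinberg}
Let $j\geq1$, and let $\omega(du):=|\det u|^j\,du$ on $k$-tuples of unit vectors in $E$. Suppose that $|\alpha|\leq\omega$ and $\int\fl(u)\,\alpha(du)=0$. Then
$$\int\langle u\rangle\,\alpha(du)=\int\bd(v)\,\beta(dv),$$
where $\beta$ is the image of $\alpha$ under a bounded signed kernel depending only on $E$. Under $|\beta|$, the linearly independent subtuples $v^{(i)}$ have intensity at most $C(k,j)\,\omega$.
\end{proposition}
\paragraph{Proof:} A \emph{selection} $\gamma$ assigns a unit vector $\gamma(U)\in U$ to each member of a family of non-zero subspaces. For a flag $U$ let $\gamma U:=(\gamma(U_1),\ldots,\gamma(U_k))$. Define the barycentric subdivision
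$$B_\gamma(u):=\sum_\pi\sgn(\pi)\langle\gamma U^\pi\rangle .$$
For fixed $\gamma$ it is a linear function of $\fl(u)$. The usual subdivision homotopy and the prism homotopy give
\begin{align}
\langle u\rangle-B_\gamma(u)&=\sum\pm\bd\big(u_{I_r},\gamma(U_r),\ldots,\gamma(U_k)\big),\label{H1}\\
B_\gamma(u)-B_{\gamma'}(u)&=\sum\pm\bd\big(\gamma(U_1),\ldots,\gamma(U_r),\gamma'(U_r),\ldots,\gamma'(U_k)\big).\label{H2}
\end{align}
In (\ref{H1}) the sum is over $1\leq r\leq k$ and chains of index sets $I_r\subset\ldots\subset I_k$ with $|I_m|=m$, and $U_m=\operatorname{span}u_{I_m}$. In (\ref{H2}) it is over $r$ and the flags $U=U^\pi$. The remaining terms of both homotopy formulas come from proper faces of $u$. They are dependent tuples and therefore vanish.

\emph{The construction.} Given $u$, choose a uniform unit vector $w\in E$, and let $\gamma_0(U)$ be the normalized projection of $w$ onto $U$. The tuples $y^\pi:=\gamma_0U^\pi$ are almost surely linearly independent. By (\ref{H1}) and (\ref{flbd}),
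\begin{equation}\label{fly}
\fl(u)=\sum_\pi\sgn(\pi)\fl(y^\pi).
\end{equation}
For each $y$ among $u$ and the $y^\pi$, choose independently a selection $\gamma_y$ on the spans of subtuples of $y$. Its values are independent, and $\gamma_y(U)$ is uniform among the unit vectors of $U$ at distance at least $\rho$ from all proper subspaces of $U$ spanned by entries of $y$.

Next choose one selection $\gamma'$ on all these spans together. Its values are conditionally independent, and $\gamma'(U)$ is uniform among the unit vectors of $U$ at distance at least $\rho$ from all proper subspaces of $U$ spanned by entries of the tuples $y$ and values of the $\gamma_y$. The number of subspaces to be avoided is bounded. We fix $\rho=\rho(k)>0$ so small that at least half of each sphere is always allowed.

By (\ref{fly}), $B_{\gamma'}(u)=\sum\sgn(\pi)B_{\gamma'}(y^\pi)$. Hence
$$\langle u\rangle-\sum_\pi\sgn(\pi)B_{\gamma_{y^\pi}}(y^\pi)$$
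is a signed sum of the terms in (\ref{H1}) for $(u,\gamma_u)$ and of the terms in (\ref{H2}) for the triples $(y,\gamma_y,\gamma')$. The expectation of $B_{\gamma_{y^\pi}}(y^\pi)$ depends only on the flag $U^\pi$. So the expectation of the subtracted sum is a linear function of $\fl(u)$, and its $\alpha$-integral is zero. Taking expectations and integrating with respect to $\alpha$ defines $\beta$.

\emph{The bounds.} We use the following fact. Fix a subspace $U_m$ of dimension $m\geq0$ and complete it to a uniform flag $U_m\subset\ldots\subset U_k$. Choose independent uniform unit vectors $x_{m+1},\ldots,x_k$ in prescribed members of this flag. Then their law has a density bounded by $C(k)$ on the set where each $x_i$ has distance at least $\rho$ from the span of $U_m$ and its predecessors.

Indeed, the pairs (flag, $x$) form a compact manifold with a smooth measure. The projection to $x$ is equivariant under the invertible linear maps that fix $U_m$ pointwise, acting on unit vectors by normalization. This group is transitive on the tuples that are independent modulo $U_m$. Over such tuples the projection is therefore a proper submersion, and the image measure has a continuous density. This proves the fact.

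We may replace $|\alpha|$ by $\omega$, which makes the whole construction invariant under orthogonal maps of $E$. An independent subtuple in (\ref{H2}) omits $\gamma'(U_r)$ or one of $\gamma(U_1),\ldots,\gamma(U_r)$. By construction, each of its entries has distance at least $\rho$ from the span of its predecessors. The flag $U$ is uniform by invariance. Given $U$, the law of the entries is at most $2^k$ times a product of uniform laws. The fact with $m=0$ gives a bounded density, supported on $\{|\det|\geq\rho^k\}$. This intensity is at most $C\omega$.

An independent subtuple in (\ref{H1}) has the form $(u_J,\gamma(U_{m+1}),\ldots,\gamma(U_k))$, with $|J|=m$ and $U_m=\operatorname{span}u_J$. Let $\Delta(u_J)$ be the volume of the parallelepiped spanned by $u_J$. Then $\omega\leq\Delta(u_J)^j\,du$. Under $du$, and given $u_J$, the flag above $U_m$ is uniform. By the fact, the subtuple has density at most $C\Delta(u_J)^j$. Its determinant is at least $\rho^k\Delta(u_J)$ in modulus, so this intensity is also at most $C\omega$.\hfill$\Box$

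\subsection{Completeness of the Invariants}\label{subCompl}

We can now show that, for tame measures, volume and balance are the only obstructions.

\begin{theorem}\label{thmScissors}
A tame signed cell measure $\eta$ is $t$-admissible if and only if it is balanced and $\V(\eta)=0$. In that case, if $|\eta|\leq C_0\LL$ and $\eta$ is concentrated on $\{N\leq K,\ \diam\leq K\}$, the bound can be taken to be $C(d,K,t)\,C_0$.
\end{theorem}
\paragraph{Proof:} Necessity is Proposition~\ref{propNec}. For sufficiency, write $\eta\sim\eta'$ if each of $\pm(\eta-\eta')$ equals $\partial\sigma^+-\partial\sigma^-$ for dissection measures $\sigma^\pm$, where $\Par\sigma^+$ is tame and $\sigma^-$ is a tame measure on cuts. Since $N^{-2}t^Ne^{-t\lambda}$ is bounded below when $N$ and $\diam$ are bounded, it suffices to prove $\eta\sim0$. We may assume $C_0=1$. All bounds below then depend only on $d$ and $K$.

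Apply (A) to $\one_c=\sum_{Q\in Z}\one_{c\cap Q}$ and integrate. Proposition~\ref{propZ} and (T) give
$$\eta\sim\iint[c\cap Q]\,\eta(dc)\,\tau(dQ).$$
Insert $\one_{H^+}=(1+\psi_H)/2$ in (\ref{incl}), and use (A) and (T) again. With $\Lambda$ now acting on oriented hyperplanes, we obtain
\begin{equation}\label{expan}
\eta\sim\sum_{k=0}^d\iint f_k(Q,H)\,[Q;H_1,\ldots,H_k]\,\Lambda^k(dH)\,\tau(dQ).
\end{equation}
The functions $f_k$ are bounded and translation invariant, and they vanish unless $H_1\cap\ldots\cap H_k$ meets the interior of $Q$. By hypothesis, $\int\chi_l(c)\,\eta(dc)=0$ for $0\leq l\leq d$. Hence, for $\tau$-almost every $Q$ and over the interior of $Q$,
\begin{equation}\label{vanish}
\sum_k\int f_k(Q,H)\,\chi_l([Q;H_1,\ldots,H_k])\,\Lambda^k(dH)=0,\qquad 0\leq l\leq d .
\end{equation}

Let $k\geq1$ be the highest degree present in (\ref{expan}). We remove it while preserving (\ref{vanish}) and the stated properties of the coefficients. Parametrize $H_1,\ldots,H_k$ by their intersection $F$ and their unit normals $u$ in $F^\perp$. The Blaschke--Petkantschin formula for hyperplanes \cite[Sec.~7.2]{SW} reads
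$$\Lambda^k(dH)=\text{const}\cdot|\det u|^{d-k+1}\,du\,dF .$$
The term of degree $k$ thus becomes $\iiint\langle u\rangle\,\alpha_{Q,F}(du)\,dF\,\tau(dQ)$, where $|\alpha_{Q,F}|\leq C\omega$ with $j=d-k+1$. It is the only term that contributes to (\ref{vanish}) for $l=k$. A point and a $k$-frame determine $F$, so (\ref{chifl}) yields $\int\fl\,d\alpha_{Q,F}=0$ for almost all $(Q,F)$.

By Proposition~\ref{propSteinberg}, the term of degree $k$ equals $\iiint\bd(v)\,\beta_{Q,F}(dv)\,dF\,\tau(dQ)$. Reading the Blaschke--Petkantschin formula backwards, we see that $Q$ together with any $k$ of the $H_{v_i}$ with independent normals has intensity at most $C\tau\otimes\Lambda^k$. Only tuples $v$ that span $F^\perp$ matter, and for these every independent subfamily extends to an independent $k$-tuple. So, by (T), the cuts and parents in Proposition~\ref{propCircuit} have tame intensities, and the monomials in $\ell(v)$ have bounded coefficient functions. We may therefore replace $\bd(v)$ by $\ell(v)$. The indicator functions do not change, so (\ref{vanish}) remains true.

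After at most $d$ steps only $f_0$ is left, and (\ref{vanish}) with $l=0$ gives $f_0=0$.\hfill$\Box$

\section{Tessellations with Prescribed Cells}\label{secExist}

In this section we prove the existence theorems. Subsection~\ref{subConv} shows that an arbitrarily small supply of Poisson cells can convert balanced material into Poisson cells. The global result follows in Subsection~\ref{subGlobal} and the local one in Subsection~\ref{subLocal}.

\subsection{Conversion into Poisson Cells}\label{subConv}

Theorem~\ref{thmScissors} concerns bounded cells only. We shall carve the large Poisson cells out of simplices.

\begin{proposition}\label{propCarve}
There are $a\in(0,1)$ and a tame $\tau'\geq0$, depending only on $d$, with the following property. For each cell measure $0\leq\kappa\leq\M_1$ there are a measure $\zeta\leq\kappa\otimes\tau'$ on intersecting pairs and a tame signed measure $\eta$ such that
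$$\kappa+\int[Q\setminus c]\,d\zeta+\eta$$
is $a$-admissible. All bounds depend only on $d$.
\end{proposition}
\paragraph{Proof:} Given $c$, let $R:=\lceil\diam c\rceil$ and $S:=z(c)+RS^0$, with $S^0$ as in the proof of Proposition~\ref{propZ}. Then $c\subset S\subset B(z(c),L)$, where $L:=K_0R$. We dissect $S$ in two ways.

The first dissection uses an independent copy of $Z$. Consider the tiles $Q=Q_0\cap S$ with $Q_0\in Z$. The pieces are $c$ itself, the tiles that miss $c$, and the outer pieces of the tiles that meet $c$. Any subfamily of the facet hyperplanes of $S$ has a conditional density bounded uniformly in $c$. So, given $c$, the tiles have intensity at most a fixed tame $\tau'$. Since $\langle R^d,\M_1\rangle<\infty$, the tiles that miss $c$ have tame total intensity. Let $\sigma^+$ be the intensity of these dissections under $\kappa$, and $\zeta$ that of the intersecting pairs $(c,Q)$. As $|D|\leq CR^dN(c)^2$, all moments are finite.

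The second dissection uses a perturbed grid. Let $n_1,\ldots,n_d$ be the coordinate vectors. For $1\leq i\leq d$ and integers $|m|\leq L+1$, take independent hyperplanes
$$G_{im}:=\{x:\ u_{im}\cdot(x-z(c))=m+r_{im}\},$$
where $u_{im}$ is a uniform unit vector with $|u_{im}-n_i|<1/(4L)$ and $r_{im}$ is uniform in $(-1/4,1/4)$. Their densities are at most $CL^{d-1}$, and for fixed $i$ they are disjoint within $S$. Cut $S$ by them one at a time. Every intermediate polytope has at most $3d+1$ facets, and the final pieces have diameter at most $2\sqrt d$. Let $\sigma^-$ be the intensity of all these cuts.

A polytope $P$ can occur inside $S$ only if $R\geq\diam(P)/(2K_0)$ and $z(c)$ is within distance $K_0R$ of $P$. The diameter has an exponential tail under $\M_1$. Hence the densities at $P$ of the simplices $S$, of the cuts and of the final grid pieces are at most
$$\sum_{R\geq\diam(P)/(2K_0)}CR^Ce^{-bR}\leq Ce^{-a\lambda(P)}$$
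for a small $a>0$. All these polytopes have boundedly many facets. So $\partial\sigma^+-\partial\sigma^-$ is $a$-admissible, and the final grid pieces are tame. The simplices cancel in this difference, which therefore has the stated form.\hfill$\Box$\\

We keep this value of $a$ from now on. A \emph{remainder} is the sum of a non-negative tame measure and finitely many measures $\int[Q\setminus c]\,d\zeta$ as in Proposition~\ref{propRed}, with $p=0$ and arbitrary $s$ and $\tau'$.

\begin{proposition}\label{propConvert}
Let $\nu$ be a balanced remainder and $\theta>0$. Then, for all sufficiently large $t$,
$$\theta\,\M_{a/2}+\nu\ \succ\ (\theta+\V(\nu))\,\M_t .$$
\end{proposition}
\paragraph{Proof:} We may assume $\V(\nu)=1$. Proposition~\ref{propCarve} with $\kappa=\M_1$ gives an $a$-admissible measure $\M_1+\xi$, where $\xi=\int[Q\setminus c]\,d\zeta+\eta$. By Proposition~\ref{propNec}, $\xi$ is balanced and $\V(\xi)=-1$.

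By Proposition~\ref{propRed}, $-\xi-\nu$ is the sum of a tame measure and a boundary that is $t_0$-admissible for a large $t_0\geq1$. The tame part is balanced and has volume fraction zero. So $-\xi-\nu$ is $t_0$-admissible by Theorem~\ref{thmScissors}. For all small $\eps>0$, Proposition~\ref{propAbsorb} gives
$$\M_{a/2}\succ\M_a+2\eps(\M_1+\xi),\qquad \M_{a/2}\succ\M_{t_0/2}\succ\M_{t_0}-2\eps(\xi+\nu).$$
Average these relations and add $\eps\nu$ to both sides. Then $\xi$ cancels, and
$$\M_{a/2}+\eps\nu\ \succ\ \tfrac12\M_a+\tfrac12\M_{t_0}+\eps\M_1\ \succ\ (1+\eps)\M_{t_0}.$$
Now apply $T_r$ and use $\nu\succ\nu T_r$. With $h:=t_0-a/2$ we obtain $\M_s+\eps\nu\succ(1+\eps)\M_{s+h}$ for every $s\geq a/2$, with the same $\eps$. By induction,
$$\M_{a/2}+\big((1+\eps)^m-1\big)\nu\ \succ\ (1+\eps)^m\,\M_{a/2+mh}.$$
Choose $m$ large and $\eps$ such that $(1+\eps)^m=1+1/\theta$, and multiply by $\theta$.\hfill$\Box$

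\subsection{From Packings to Tessellations}\label{subGlobal}

Call a cell measure \emph{Poisson-bounded} if it is dominated by a finite linear combination of measures $\M_s$. Non-negative tame measures are examples.

\begin{theorem}\label{thmGlobal}
Let $\kappa$ be the cell measure of a stationary packing, possibly empty, and suppose that it is Poisson-bounded. For $0<\delta<1$ put
$$\mu_t:=(1-\delta)\kappa+\big(1-(1-\delta)\V(\kappa)\big)\M_t .$$
The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\kappa$ is balanced.
\item[\rm(ii)] For some $t$, $\mu_t$ is the cell measure of a stationary tessellation.
\item[\rm(iii)] For all large $t$, $\mu_t$ is the cell measure of a short-range tessellation.
\end{itemize}
If $\kappa$ is rotation invariant, these statements hold, and the tessellation in {\rm(iii)} can be chosen isotropic.
\end{theorem}
\paragraph{Proof:} In view of Proposition~\ref{propNec}, only (i)$\Rightarrow$(iii) and the isotropy need proof. We first construct, for some $\theta>0$, a short-range packing $\Pi$ with cell measure $(1-\delta)(\kappa+\theta\M_{a/2})$ whose cells are separated by a fixed positive distance.

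Fix a small $\eps>0$. Let $\kappa_0$ be the restriction of $\kappa$ to cells with diameter at most $R$ and inradius at least $\rho$, and put $\kappa_1:=\kappa-\kappa_0+\theta\M_{a/2}$. Choosing first $R\geq1$ large and then $\rho$ and $\theta$ small, we achieve
\begin{equation}\label{sparse}
\langle(R+\diam)^d,\kappa_1\rangle\leq\eps .
\end{equation}

Take a stationary packing with cell measure $\kappa_0$. Let $x(c)$ be the centroid of the set of incentres of $c$, and translate each $c$ by $\eps x(c)$. Since
$$c+\eps x(c)+B(0,\eps\rho)\subset(1+\eps)c,$$
the translates form a stationary packing with gaps of at least $2\eps\rho$. Its cell measure is $(1+\eps)^{-d}\kappa_0$. In each cell of the dilated tessellation $LZ$ use an independent copy of this packing, and keep only the polytopes at distance at least $1$ from the complement of that cell. The result has short range. For large $L$ its cell measure is at least $(1-C\eps)\kappa_0$.

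Add an independent Poisson process of polytopes with intensity $\kappa_1$, which we call islands. Delete each polytope of the previous packing that is within distance $1$ of an island. Delete also each island that is within distance $1$ of another island of at least the same diameter. By (\ref{sparse}) and the Mecke formula, any given polytope is deleted with probability at most $C\eps$, where $C=C(d)$. Island diameters have an exponential tail, so the survivors form a short-range packing. For small $\eps$ its cell measure has a density between $1-\delta$ and $1$ with respect to $\kappa_0+\kappa_1$. Independent thinning now produces $\Pi$.

Next overlay an independent copy of $Z$, scaled down so that each of its cells $Q$ meets at most one $c\in\Pi$. Take the cells of $\Pi$, the $Q$ that meet none of them, and the outer pieces of the other $Q$. They form a short-range tessellation with cell measure
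\begin{equation}\label{frame}
(1-\delta)\kappa+(1-\delta)\theta\,\M_{a/2}+\nu,
\end{equation}
where $\nu$ is a remainder. The whole measure (\ref{frame}) is balanced, and so are its first two terms. Hence $\nu$ is balanced. Apply Proposition~\ref{propConvert} to the last two terms, and then Proposition~\ref{propOrder}(c).

If $\kappa$ is rotation invariant, start from a uniformly rotated copy of the given packing. Every step then preserves isotropy.\hfill$\Box$\\

Taking $\kappa=0$ and rescaling, we get

\begin{corollary}\label{corPoisson}
For every $d\geq2$ and $t>0$ there is a stationary and isotropic short-range tessellation of $\R^d$ with cell measure $\M_t$.
\end{corollary}

In the isotropic case no density assumption is needed. The next statement applies, for instance, to randomly rotated packings of congruent copies of one polytope.

\begin{corollary}\label{corIso}
Let $\kappa$ be the cell measure of any stationary and isotropic packing, and let $\delta>0$. There is a cell measure $\kappa'\leq\kappa$ with $\V(\kappa-\kappa')<\delta$ such that, for all large $t$, $\kappa'+(1-\V(\kappa'))\M_t$ is the cell measure of an isotropic short-range tessellation.
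\end{corollary}
\paragraph{Proof:} Move the cells slightly apart as in the last proof. Enclose them in disjoint polytopes $c'\supset c$ by a small perturbation of their facet hyperplanes that has a joint density. Triangulate $c'\setminus c$, and subdivide each simplex barycentrically, using independent uniform points on its faces. Conjugating by a uniform rotation makes this rule motion equivariant in law.

The intensity of the $c'$ is absolutely continuous with respect to $\LL$. So is that of the final simplices. Indeed, their vertices have densities in the successive members of an affine flag with motion-invariant intensity. The submersion argument of Proposition~\ref{propSteinberg} applies, because the affine group is transitive on simplices.

Now discard, with their shells, those $c$ for which the diameter, the reciprocal inradius, the number of facets or the number of simplices is too large. Discard further those for which one of the two intensities has too large a density at $c'$ or at one of the simplices. This loses arbitrarily little volume. The retained $c'$ have a tame rotation-invariant cell measure $\tilde\kappa$. Moreover $\tilde\kappa\succ\hat\kappa+\hat\nu$, where $\hat\kappa\leq\kappa$ and $\hat\nu$ is tame and rotation invariant. Construct (\ref{frame}) for $\tilde\kappa$ with a sufficiently small value of $\delta$, perform this dissection, and add the simplices to $\nu$ before applying Proposition~\ref{propConvert}.\hfill$\Box$

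\subsection{Cell Laws Close to the Poisson Law}\label{subLocal}

Near the Poisson law neither a packing hypothesis nor an admixture is needed.

\begin{theorem}\label{thmLocal}
For each $d\geq2$ there are $\eps,p>0$ with the following property. Let $t>0$, and let $g$ be a measurable translation-invariant function on polytopes with $|g|\leq\eps N^{-p}$. Then the following are equivalent.
\begin{itemize}
\item[\rm(i)] $(1+g)\M_t$ is balanced and has volume fraction one.
\item[\rm(ii)] $(1+g)\M_t$ is the cell measure of a stationary tessellation.
\item[\rm(iii)] $(1+g)\M_t$ is the cell measure of a short-range tessellation.
\end{itemize}
If $g$ is rotation invariant, balance is automatic and the tessellation can be chosen isotropic.
\end{theorem}
\paragraph{Proof:} Again only (i)$\Rightarrow$(iii) needs proof, and by scaling we may take $t=1$. Let $K$ bound the facet numbers and diameters for $\tau$ and for the measure $\tau'$ of Proposition~\ref{propCarve}. Put $p:=2d+K+2$, and write $g\M_1=\kappa^+-\kappa^-$ with $0\leq\kappa^\pm\leq\eps N^{-p}\M_1$.

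Proposition~\ref{propCarve}, applied to $\kappa^+/\eps$, gives a measure
$$\eta_1=\kappa^++\int[Q\setminus c]\,d\zeta+\eta$$
that is $a$-admissible with bound $C\eps$. Here $\zeta\leq\kappa^+\otimes\tau'$, and $\eta$ is tame with density at most $C\eps$. Dissecting the cells of $\kappa^-$ by an independent copy of $Z$ shows that
$$\eta_2:=\iint[c\cap Q]\,\kappa^-(dc)\,\tau(dQ)-\kappa^-$$
is $1$-admissible with bound $\eps$. The measure
$$\eta_3:=g\M_1-\eta_1-\eta_2=-\int[Q\setminus c]\,d\zeta-\eta-\iint[c\cap Q]\,\kappa^-(dc)\,\tau(dQ)$$
is balanced and has volume fraction zero. By Proposition~\ref{propRed} with $s=1$ and by Theorem~\ref{thmScissors}, it is $1$-admissible with bound $C\eps$.

For $\eps$ small enough, depending only on $d$, Proposition~\ref{propAbsorb} yields
$$\M_{a/2}\succ\M_a+2\eta_1,\qquad \M_{a/2}\succ\M_{1/2}\succ\M_1+2(\eta_2+\eta_3).$$
Averaging, and using $\frac12+g\geq0$, we obtain
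$$\M_{a/2}\succ\tfrac12\M_a+(\tfrac12+g)\M_1\succ(1+g)\M_1 .$$
Corollary~\ref{corPoisson} and Proposition~\ref{propOrder}(c) complete the proof.\hfill$\Box$

\begin{remark}
Consider an isotropic law on polytopes that has the same mean volume as the typical Poisson cell and a density $1+g$ with respect to it, where $|g|\leq\eps N^{-p}$. By Theorem~\ref{thmLocal}, it is the law of the typical cell of an exponentially mixing tessellation. We do not know whether the factor $N^{-p}$ can be removed.
\end{remark}

\section{Central Limit Theory}\label{secCLT}

We finally return to the functionals of \cite{ST}. Let $W$ be a convex body with interior points, let $W_R:=RW$, and for a tessellation $Y$ put
$$F_j^R:=\sum_{c\in Y}V_j(c\cap W_R),\qquad F^R:=(F_0^R,\ldots,F_{d-1}^R).$$
For a STIT tessellation, $F_j^R-V_j(W_R)$ is the cumulative $j$-th intrinsic volume of the maximal polytopes. If $d\geq3$, then $R^{-(d-1)}(F^R-\E F^R)$ converges in law to a deterministic vector times a non-Gaussian random variable \cite[Thm.~3]{ST}. The same cells can also be arranged so as to behave quite differently.

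\begin{theorem}\label{thmCLT}
For every $d\geq2$ and $t>0$ there is a stationary and isotropic short-range tessellation $Y$ with the typical cell of the STIT tessellation at time $t$ and the following properties. For all $W$ and $R$, the mean $\E F^R$ is the same as for the STIT tessellation. There is a positive definite matrix $\Gamma$ such that, as $R\to\infty$,
$$\frac{\Cov(F^R)}{V_d(W_R)}\longrightarrow\Gamma\qquad\text{and}\qquad\frac{F^R-\E F^R}{\sqrt{V_d(W_R)}}\overset{D}{\longrightarrow}{\cal N}(0,\Gamma).$$
\end{theorem}
\paragraph{Proof:} Let $Y_0$ be given by Corollary~\ref{corPoisson} with cell measure $\M_{t/2}$. Obtain $Y$ by dividing its cells with independent Poisson hyperplane processes of intensity measure $(t/2)\Lambda$. Then $Y$ has short range and cell measure $\M_t$, and the cell measure determines $\E F^R$.

For $x\in\mathbb Z^d$ let $X_x$ be the sum of $(V_0(c),\ldots,V_{d-1}(c))$ over the cells with centroid in $x+[0,1)^d$. Define $X_x^R$ in the same way with $c\cap W_R$ in place of $c$, so that $F^R=\sum_xX_x^R$. These vectors have uniformly bounded moments of all orders. By short range and truncation, they are within $Ce^{-br}$ in $L^2$ of their conditional expectations given $\Phi\cap B(x,r)$, uniformly in $R$. In particular their covariances decay exponentially.

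Cell diameters have an exponential tail, so $X_x^R-X_x\one\{x\in W_R\}$ has $L^2$-norm at most $Ce^{-b\dist(x,\partial W_R)}$. Together with the decay of covariances, this shows that the sum of these differences has variance $O(R^{d-1})$. We may thus replace $F^R$ by $\sum_{x\in W_R}X_x$. This gives the covariance asymptotics, with $\Gamma=\sum_x\Cov(X_0,X_x)$.

Replacing each $X_x$ by its conditional expectation changes the sum by a term whose variance is at most $Ce^{-br}R^d$. The central limit theorem for stationary finitely dependent fields with finite variance \cite{Ros}, followed by $r\to\infty$, gives the Gaussian limit.

It remains to show that $\Gamma$ is positive definite. Fix $(w_0,\ldots,w_{d-1})\neq0$. For a polytope $c$ let $\varphi(c)$ be the variance of the sum of $\sum_jw_jV_j$ over the pieces of its Poisson dissection. Compare the outcome with no cut to the outcome with the single cut $H$. By additivity, the two sums differ by $\sum_jw_jV_j(c\cap H)$. If $H$ cuts off a vertex at a small depth $h$ in a fixed generic direction, this is a non-zero polynomial in $h$. Hence $\varphi(c)>0$. Given $Y_0$, different cells are dissected independently. So the variance of $\sum_jw_jF_j^R$ is at least
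$$\E\sum_{c\in Y_0,\ c\subset W_R}\varphi(c)=\big(\langle\varphi,\M_{t/2}\rangle+o(1)\big)V_d(W_R),$$
which completes the proof.\hfill$\Box$

\begin{remark}
The cell measure determines the probability that a compact set lies in a single cell, and also the typical cell of every flat section. In all these respects $Y$ agrees with the STIT and Poisson hyperplane tessellations. In particular its chord lengths are exponentially distributed, although we do not claim that successive chords are independent.
\end{remark}

\end{document}
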